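\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defn}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Fano blow-ups of wild representation type]{Fano blow-ups of wild
representation type: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mir\'o-Roig and Pons-Llopis showed that every Fano blow-up of $\PP^n$ at
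finitely many points carries large families of simple ACM bundles of each rank
$r\geq n$. We give a short proof in which two explicit matrices take the place
of the theorems of Ellia--Hirschowitz and Kac. For $n\geq 3$ the resulting
families are larger. For $n=2$ they are explicit families of Ulrich bundles,
which are $\mu$-stable for an explicit range of polarizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle on a polarized variety is ACM if none of its twists has
intermediate cohomology. By the theorems of Horrocks and Kn\"orrer, projective
spaces and smooth quadrics have only finitely many indecomposable ACM bundles up
to twist. A variety is of \emph{wild representation type} if, on the contrary,
such bundles move in families of unbounded dimension. Early examples among
surfaces were the cubics \cite{CH} and the del Pezzo surfaces of degree at most
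six \cite{PT}.

Examples in every dimension were found by Mir\'o-Roig and Pons-Llopis \cite{MP}:
the Fano blow-ups $X$ of $\PP^n$ at finitely many points, polarized by $H=-K_X$.
Given a rank $r\geq n$, write $r=un/2+c$ with $0\leq c<n/2$ if $n$ is even, and
$r=un+c$ with $0\leq c<n$ if $n$ is odd. Their main theorem asserts that $X$
carries a family of simple ACM bundles of rank $r$ and dimension
\begin{equation}\label{old}
\begin{cases}
\frac{(n+2)n-4}{4}\,u^2-cu+c^2+1 & \text{if $n$ is even,}\\[1mm]
((n+2)n-4)\,u^2-2cu+c^2+1 & \text{if $n$ is odd.}
\end{cases}
\end{equation}
Two comments on this statement are needed. First, \cite{MP} uses the letter $r$
both for the rank and for $u$, which differ when $n\geq3$. We take the meaning
fixed by (3.1), (3.2) and the proof of Theorem 3.9 there (compare
\cite[Proposition 3.3]{MR}); the formula with the rank in place of $u$ is not
proved there and is not claimed here. Second, the parameter count in that proof
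gives $-c^2$ instead of $+c^2$. The following result covers the larger, printed
value (see Theorems \ref{higher} and \ref{surfaces} and Corollary
\ref{compare}).

\begin{teo*}
Let $X$ be a Fano blow-up of $\PP^n$ at finitely many points and let
$r\geq n\geq 2$. Put $a=r$ if $n=2$, and $a=\min(n,4)\lfloor r/n\rfloor$ if
$n\geq 3$. Then $X$ carries a family of simple ACM bundles of rank $r$ and
dimension
$$(n-1)a(a+r)-r^2+1.$$
This number equals \eqref{old} for $n=2$ and exceeds it for $n\geq3$. In
particular, $X$ is of wild representation type.
\end{teo*}

We also recover the second theorem of \cite{MP}, where stability was obtained
only for $l\gg0$ (see Theorem \ref{surfaces}). Here $e_0$ is the pull-back of a
line.

\begin{teo*}
Let $X$ be a del Pezzo blow-up of $\PP^2$ of degree $d$, and let $r\geq2$. Then
$X$ carries a family of dimension $r^2+1$ of simple Ulrich bundles of rank $r$
with $c_1=rH$ and $c_2=\frac{dr^2+(2-d)r}{2}$. They are $\mu$-semistable for
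$H$, and $\mu$-stable for $H+(l-3)e_0$ whenever $l\geq4$.
\end{teo*}

As in \cite{MP}, the bundles are pull-backs of kernels of matrices of linear
forms. The matrix has to be surjective on sections in a low degree, and it has
to have only scalar endomorphisms. These two properties are the substance of the
proof. In \cite{MP}, and again in \cite{MR}, they are drawn from
Ellia--Hirschowitz \cite[Proposition 4.1]{EH} and from Kac's work on quivers
\cite[Theorem 4]{Kac}. Results of the same kind are proved by dimension
estimates and resolutions in \cite{Bra} and \cite{CHS}. Wildness itself is now
known for almost all ACM varieties \cite{FP}, but that theorem does not provide
simple bundles of each rank. For Ulrich bundles on embedded del Pezzo surfaces
see also \cite{CKM}.

Our point is that none of this theory is needed. Both properties are open, so
one example of each is enough. We also choose a twist that allows more rows than
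in \cite{MP}, and in this range both examples can be written down and checked in
a few lines. On surfaces a single matrix has both properties, all degrees are
treated at once, and stability is proved without moduli spaces.

The passage from matrices to bundles (Lemma \ref{lines}, Propositions \ref{hom}
and \ref{acm}) and the use of an anticanonical curve follow \cite{MP}; we
include complete proofs. The examples have classical sources. Matrices shaped
like the one in Lemma \ref{first} present the logarithmic bundles of \cite{DK},
and the basis used there is that of Chung--Yao interpolation \cite{CY}. Lemma
\ref{second} adapts the usual embedding of pairs of matrices into Kronecker
modules. The commutator condition of Section 4, and the study of plane bundles
through multiplication on $\Hl^1$, go back to Barth \cite{Bar} and Hulek
\cite{Hul}. See \cite[Section 3]{Ott} for the related work of Strassen and for
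the example of a diagonal and a cyclic matrix.

Section 2 fixes the notation and collects the facts we need on line bundles.
Section 3 introduces the two matrices and settles the case $n\geq3$. Section 4
is devoted to surfaces.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero. We write
$S=k[x_0,\dots,x_n]$ and $S_j=\Hl^0(\OO_{\PP^n}(j))$. A bundle is \emph{simple}
if its only endomorphisms are scalars; it is then indecomposable. A \emph{family
of dimension $N$} on $X$ is a vector bundle on $X\times T$, where $T$ is an
irreducible variety of dimension $N$, such that each isomorphism class occurs at
only finitely many points of $T$.

\subsection{ACM and Ulrich bundles}
Let $X$ be a smooth Fano variety of dimension $n$ and let $H=-K_X$.

\begin{defn}
A vector bundle $\E$ on $X$ is \emph{ACM} if $\Hl^i(\E(tH))=0$ for $0<i<n$ and
all $t\in\mathbb Z$. It is an \emph{initialized Ulrich bundle} if in addition
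$\h^0(\E(-H))=0$ and $\h^0(\E)=H^n\rk\E$.
\end{defn}

\begin{lemma}\label{duality}
If $\Hl^i(\E(tH))=\Hl^i(\E^*(tH))=0$ for all $i>0$ and $t\geq0$, then $\E$ is
ACM.
\end{lemma}

\begin{proof}
The space $\Hl^i(\E(tH))$ is Serre dual to $\Hl^{n-i}(\E^*((-t-1)H))$, and
$-t-1\geq0$ when $t<0$.
\end{proof}

\subsection{Fano blow-ups of $\PP^n$}
From now on $\pi:X\to\PP^n$, $n\geq2$, is the blow-up of a set $Z$ of $s\geq0$
points, and $X$ is assumed to be Fano. If $e_0$ is the pull-back of a hyperplane
and $e_1,\dots,e_s$ are the exceptional divisors, then
$$H=(n+1)e_0-(n-1)(e_1+\dots+e_s).$$
For $\nu\geq0$ the sheaf $\OO_X(-\nu(e_1+\dots+e_s))$ has direct image
$\I_Z^\nu$ and no higher direct images. In particular
$\Hl^i(X,\pi^*\F)=\Hl^i(\PP^n,\F)$ for every vector bundle $\F$ on $\PP^n$.

If $n=2$, then $X$ is a del Pezzo surface of degree $d=H^2=9-s$. All we use
about it is that $|H|$ contains a smooth irreducible curve, necessarily of genus
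one \cite[III, Th\'eor\`eme 1]{Dem}. If $n\geq3$, then $s\leq1$, because the
strict transform of a line through two points of $Z$ would have $H$-degree at
most $(n+1)-2(n-1)\leq0$.

\begin{lemma}\label{lines}
Let $n\geq3$ and $t\geq0$.
\begin{enumerate}
\item[(i)] $\Hl^i(\OO_X(je_0+tH))=0$ if $i\geq2$ and $j\geq-n$, and also if
$i=1$ and $j\geq-3$.
\item[(ii)] $\Hl^0(\OO_X(je_0+tH))=S_j\cdot\Hl^0(\OO_X(tH))$ for $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear if $t=0$ or $Z=\emptyset$, so let $t\geq1$ and
$Z=\{(1:0:\dots:0)\}$. Put $\nu=t(n-1)$. The cohomology of $\OO_X(je_0+tH)$ is
that of the first term of
$$0\arr\I_Z^\nu(\nu+j+2t)\arr\OO_{\PP^n}(\nu+j+2t)\arr
\OO_{\PP^n}/\I_Z^\nu\arr0.$$
This gives (i) for $i\geq2$. The sections of the last term are the polynomials
of degree at most $\nu-1$ in the $x_i/x_0$. They all lift when $j+2t\geq-1$,
which gives (i) for $i=1$.

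The sections of the first term are spanned by the monomials of degree
$\nu+j+2t$ with at least $\nu$ factors among $x_1,\dots,x_n$. To get (ii), set
$\nu$ such factors aside and extract any $j$ of the remaining ones.
\end{proof}

\section{$n$-dimensional case}

Fix $r\geq n\geq2$ and set
$$m=\min(n,4),\qquad q=\lfloor r/n\rfloor,\qquad
a=\begin{cases} r&\text{if }n=2,\\ mq&\text{if }n\geq3,\end{cases}
\qquad b=a+r.$$
These numbers satisfy
\begin{equation}\label{range}
a\leq r\leq(n-1)a,
\end{equation}
since for $n\geq3$ we have $mq\leq nq\leq r\leq(2n-1)q\leq3(n-1)q$.

Let $M$ be the vector space of $a\times b$ matrices of linear forms. We consider
two conditions on $\phi\in M$.
\begin{enumerate}
\item[(C1)] The map $\phi:S_{m-1}^b\to S_m^a$ is surjective.
\item[(C2)] The only pairs $(P,Q)$ of square matrices over $k$ with
$P\phi=\phi Q$ are the pairs $(\lambda I,\lambda I)$, $\lambda\in k$.
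\end{enumerate}
Condition (C2) says that the linear map $\delta_\phi:(P,Q)\mapsto P\phi-\phi Q$
has the largest possible rank, $a^2+b^2-1$. So both conditions are open. We
begin with an example of each.

\begin{lemma}\label{first}
If $n\geq3$, some $\phi\in M$ satisfies {\rm(C1)}.
\end{lemma}

\begin{proof}
Choose linear forms $\ell_1,\dots,\ell_{n+m}$, any $n+1$ of them independent,
and column vectors $w_1,\dots,w_{n+m}\in k^m$, any $m$ of them independent.
Consider
$$\psi=(\ell_1w_1\mid\dots\mid\ell_{n+m}w_{n+m}):\ S_{m-1}^{n+m}\arr S_m^m.$$
For a set $J$ of $m$ indices put $\ell_J=\prod_{j\in J}\ell_j$. The image of
$\psi$ contains $\ell_Jw_j$ for each $j\in J$, hence all of $\ell_Jk^m$. At the
point of $\PP^n$ defined by the $n$ forms $\ell_i$ with $i\notin J$, the only
one of these products that does not vanish is $\ell_J$. So the $\binom{n+m}{m}$
products are independent, and they form a basis of $S_m$. Thus $\psi$ is
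surjective. Now place $q$ copies of $\psi$ along the diagonal and append $r-nq$
zero columns.
\end{proof}

By \eqref{range} we have $0\leq r-a\leq(n-2)a$. Let $I$ be the identity matrix
of size $a$, and let $R$ consist of the first $r-a$ columns of
$(x_3I\mid\dots\mid x_nI)$; it is empty when $r=a$. For $a\times a$ matrices
$A,B$ over $k$ put
$$\phi_{A,B}=(\,x_0I-x_2A\mid x_1I-x_2B\mid R\,)\in M.$$
Call the pair $(A,B)$ \emph{normalized} if $A$ is diagonal with distinct
eigenvalues and $B_{i+1,i}=1$ for $1\leq i<a$.

\begin{lemma}\label{second}
If $P\phi_{A,B}=\phi_{A',B'}Q$, then $PA=A'P$ and $PB=B'P$. If $(A,B)$ is
normalized, then $\phi_{A,B}$ satisfies {\rm(C2)}.
\end{lemma}

\begin{proof}
Set $x_3=\dots=x_n=0$ and split $Q$ into blocks. The first $a$ columns of the
equation read
$$x_0P-x_2PA=(x_0I-x_2A')Q_{11}+(x_1I-x_2B')Q_{21}.$$
The coefficients of $x_0,x_1,x_2$ give in turn $Q_{11}=P$, $Q_{21}=0$ and
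$PA=A'P$. The next $a$ columns give $PB=B'P$ in the same way.

Now let $(A',B')=(A,B)$ be normalized. As $P$ commutes with $A$, it is diagonal;
as it commutes with $B$, it is a scalar $\lambda I$. Then
$\phi_{A,B}(Q-\lambda I)=0$. The columns of $\phi_{A,B}$ are independent over
$k$, so $Q=\lambda I$.
\end{proof}

If $\phi$ satisfies (C1), then $\phi:\OO_{\PP^n}(m-1)^b\to\OO_{\PP^n}(m)^a$ is
surjective, because the target is globally generated. Its kernel $\F_\phi$ is a
vector bundle of rank $r$. For $\E_\phi=\pi^*\F_\phi$ we have the exact
sequences
\begin{gather}
0\arr\E_\phi\arr\OO_X((m-1)e_0)^b\stackrel{\phi}{\arr}\OO_X(me_0)^a\arr0,
\label{ker}\\
0\arr\OO_X(-me_0)^a\arr\OO_X((1-m)e_0)^b\arr\E_\phi^*\arr0.\label{coker}
\end{gather}

\begin{prop}\label{hom}
Let $\phi,\phi'$ satisfy {\rm(C1)}. Then $\E_\phi\cong\E_{\phi'}$ if and only if
$P\phi=\phi'Q$ for some $(P,Q)\in GL(a)\times GL(b)$. If $\phi$ also satisfies
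{\rm(C2)}, then $\E_\phi$ is simple.
\end{prop}

\begin{proof}
Since $\Hl^0(\OO_X(-e_0))=\Hl^1(\OO_X(-e_0))=0$, every morphism
$\E_{\phi'}^*\to\E_\phi^*$ lifts uniquely to the resolutions \eqref{coker}.
Dualizing, we see that the morphisms $\E_\phi\to\E_{\phi'}$ correspond
bijectively to the pairs $(P,Q)$ with $P\phi=\phi'Q$, compatibly with
composition.
\end{proof}

\begin{prop}\label{acm}
If $n\geq3$ and $\phi$ satisfies {\rm(C1)}, then $\E_\phi$ is ACM.
\end{prop}

\begin{proof}
Let $t\geq0$ and $i>0$. As $1-m\geq-3$ and $-m\geq-n$, Lemma \ref{lines}(i) and
\eqref{coker} give $\Hl^i(\E_\phi^*(tH))=0$. Next twist \eqref{ker} by $tH$. Its
last two terms have no higher cohomology, by Lemma \ref{lines}(i). By (C1) the
image of $\phi$ on global sections contains $S_m^a\cdot\Hl^0(\OO_X(tH))$, which
is the whole target by Lemma \ref{lines}(ii). So $\Hl^i(\E_\phi(tH))=0$, and
Lemma \ref{duality} applies.
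\end{proof}

It remains to count parameters. Put $D(y)=(n-1)y(y+r)-r^2+1$.

\begin{teo}\label{higher}
For $r\geq n\geq3$, the variety $X$ carries a family of simple ACM bundles of
rank $r$ and dimension $D(a)$.
\end{teo}

\begin{proof}
By Lemmas \ref{first} and \ref{second}, conditions (C1) and (C2) define
non-empty open subsets of the vector space $M$. So their intersection $U$ is
non-empty. For $\phi\in U$ the bundle $\E_\phi$ is simple and ACM, and the
isomorphism classes correspond to the orbits of $GL(a)\times GL(b)$
(Propositions \ref{hom} and \ref{acm}). The tangent space to the orbit at $\phi$
is $\im\delta_\phi$, whose codimension in $M$ is
$$(n+1)ab-(a^2+b^2-1)=D(a).$$
Fix $\phi_0\in U$ and a complement $V$ of $\im\delta_{\phi_0}$. The set $T$ of
those $\phi\in U\cap(\phi_0+V)$ with $M=V\oplus\im\delta_\phi$ is open and
non-empty in $\phi_0+V$. Its intersection with any orbit has zero tangent
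spaces, and so is finite. The kernel of the tautological matrix on $X\times T$
is the required family.
\end{proof}

\begin{cor}\label{compare}
For $r\geq n\geq3$, the number $D(a)$ exceeds \eqref{old}. Hence $X$ carries a
family of simple ACM bundles of rank $r$ and dimension \eqref{old}, and it is of
wild representation type.
\end{cor}

\begin{proof}
Let $a_0=u$ for $n$ even and $a_0=2u$ for $n$ odd, so that $r=a_0n/2+c$.
Expanding gives $D(a_0)=\frac{(n+2)n-4}{4}a_0^2-ca_0-c^2+1$, so \eqref{old}
equals $D(a_0)+2c^2$. If $n=3$, then $a_0=2q<3q=a$. If $n\geq4$, then
$a_0\leq2q+1<4q=a$. Since $c\leq n-1$ and $2c\leq r$, we get
$$D(a)-D(a_0)=(n-1)(a-a_0)(a+a_0+r)>(n-1)r\geq2c^2.$$
A suitable subvariety of $T$ has dimension exactly \eqref{old}, and this number
grows quadratically with $r$.
\end{proof}

\section{del Pezzo surfaces}

In this section $n=2$. Thus $m=2$, $a=r\geq2$, $b=2r$ and
$$\phi_{A,B}=(\,x_0I-x_2A\mid x_1I-x_2B\,).$$
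Also $u=r$ and $c=0$, so both \eqref{old} and $D(a)$ equal $r^2+1$.

\subsection{Construction of Ulrich bundles}
Let $T$ be the set of normalized pairs $(A,B)$ such that $B_{1r}\neq0$ and
$AB-BA$ is invertible. It is open in an affine space of dimension
$r+r^2-(r-1)=r^2+1$. To see that it is non-empty, let $v_1,\dots,v_r$ be the
standard basis of $k^r$, with $v_{r+1}=v_1$, and take $Av_i=iv_i$ and
$Bv_i=v_{i+1}$ for $1\leq i\leq r$. Then $(AB-BA)v_i$ is a non-zero multiple of
$v_{i+1}$.

\begin{prop}\label{ulrich}
Let $(A,B)\in T$. Then $\phi=\phi_{A,B}$ satisfies {\rm(C1)}, all cohomology
groups of $\F_\phi$ and $\F_\phi^*$ vanish, and $\E_\phi(H)$ is an initialized
Ulrich bundle.
\end{prop}

\begin{proof}
In the cokernel of $\phi:S(-1)^{2r}\to S^r$ we have
\begin{equation}\label{relations}
x_0v=x_2Av,\qquad x_1v=x_2Bv\qquad(v\in k^r).
\end{equation}
So its part of degree two is spanned by $x_2^2k^r$. This is zero, because
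$x_2^2(AB-BA)v=x_0x_1v-x_1x_0v=0$ and $AB-BA$ is invertible. Hence (C1) holds.
As $S_1^{2r}$ and $S_2^r$ both have dimension $6r$, the map in (C1) is
bijective, so $\F_\phi$ has no cohomology. Neither has $\F_\phi^*$, since it is
resolved by copies of $\OO_{\PP^2}(-2)$ and $\OO_{\PP^2}(-1)$.

Let $\G$ be $\E_\phi$ or $\E_\phi^*$. Then $\G$ has no cohomology, and by Serre
duality neither has $\G(-H)$. Take a smooth elliptic curve $C\in|H|$ and
consider
\begin{equation}\label{curve}
0\arr\G((t-1)H)\arr\G(tH)\arr\G(tH)|_C\arr0.
\end{equation}
The case $t=0$ gives
\begin{equation}\label{acyclic}
\Hl^0(\G|_C)=\Hl^1(\G|_C)=0.
\end{equation}
For $t\geq1$ the line bundle $\OO_C(tH)$ has positive degree, so it has a
non-zero section. This section embeds $\G|_C$ in $\G(tH)|_C$ with cokernel of
length $tdr$. Therefore $\Hl^1(\G(tH)|_C)=0$ and $\h^0(\G(tH)|_C)=tdr$.
Induction on $t$ in \eqref{curve} now gives $\Hl^i(\G(tH))=0$ for $i>0$ and
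$t\geq0$, so $\E_\phi$ is ACM by Lemma \ref{duality}. Finally
$\h^0(\E_\phi)=0$, and the case $t=1$ gives $\h^0(\E_\phi(H))=dr$.
\end{proof}

\begin{prop}\label{family}
The bundles $\E_{\phi_{A,B}}$, $(A,B)\in T$, are simple and form a family of
dimension $r^2+1$.
\end{prop}

\begin{proof}
By Lemma \ref{second} and Proposition \ref{hom}, the bundles are simple, and
isomorphic ones come from simultaneously conjugate pairs. A matrix conjugating
one normalized pair to another permutes the coordinate axes. Once the first pair
and the permutation are given, the condition on the subdiagonal determines this
matrix up to a scalar. So each isomorphism class occurs at most $r!$ times.
\end{proof}

This completes the proof of the first theorem of the Introduction.

\subsection{Stability}
Recall that a bundle $\E$ with $c_1(\E)=0$ on a smooth surface is
\emph{$\mu$-stable} for an ample divisor $H'$ if $c_1(\G)H'<0$ for every
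subsheaf $\G$ with $0<\rk\G<\rk\E$. It is \emph{$\mu$-semistable} if the weak
inequality holds. Both notions are unaffected by twisting. It is enough to test
subsheaves with torsion-free quotient. Such a $\G$ is locally free, and
$\G\to\E$ remains injective on restriction to any curve.

\begin{prop}\label{stable}
Let $(A,B)\in T$ and $\phi=\phi_{A,B}$. Then $\F=\F_\phi$ is $\mu$-stable on
$\PP^2$. The bundle $\E=\E_\phi$ is $\mu$-semistable for $H$, and $\mu$-stable
for $H+(l-3)e_0$ whenever $l\geq4$.
\end{prop}

\begin{proof}
First, $A$ and $B$ have no common invariant subspace other than $0$ and $k^r$.
Indeed, a subspace invariant under $A$ is spanned by some of the $v_i$, and
$Bv_i$ involves $v_{i+1}$ for $1\leq i\leq r$.

On the line $L=\{x_2=0\}$ we have $\phi=(x_0I\mid x_1I)$, so
$\F|_L\cong\OO_L^r$. Suppose that $\G\subset\F$ has torsion-free quotient, rank
$0<\rho<r$ and degree $\geq0$. Then $\G|_L\subset\OO_L^r$ forces
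$\G|_L\cong\OO_L^\rho$. The module $\bigoplus_t\Hl^1(\F(t-2))$ is the cokernel
of $\phi$. Thus $\Hl^1(\F(-2))=k^r$, and multiplication by $x_2$ maps this space
isomorphically onto $\Hl^1(\F(-1))$. Let
$$W\subset\Hl^1(\F(-2)),\qquad W'\subset\Hl^1(\F(-1))$$
be the images of $\Hl^1(\G(-2))$ and $\Hl^1(\G(-1))$. As $\Hl^1(\G(-1)|_L)=0$,
we have $W'=x_2W$. Since $x_0W$ and $x_1W$ lie in $W'$, the relations
\eqref{relations} show that $W$ is invariant under $A$ and $B$. We reach a
contradiction by excluding both trivial cases.
\begin{itemize}
\item The connecting map $\Hl^0(\F|_L)\to\Hl^1(\F(-1))$ is injective, as
$\Hl^0(\F)=0$. It sends the non-zero subspace $\Hl^0(\G|_L)$ into $W'$. So
$W\neq0$.
\item The restriction $\Hl^1(\F(-2))\to\Hl^1(\F(-2)|_L)\cong k^r$ is surjective,
as $\h^2(\F(-3))=\h^0(\F^*)=0$. It sends $W$ into the image of
$\Hl^1(\G(-2)|_L)\cong k^\rho$. So $W\neq k^r$.
\end{itemize}
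Hence $\F$ is $\mu$-stable.

Now let $\G\subset\E$ have torsion-free quotient and $0<\rk\G<r$. By
\eqref{acyclic} we have $\Hl^0(\G|_C)\subset\Hl^0(\E|_C)=0$, so Riemann--Roch on
$C$ gives $c_1(\G)H=\chi(\G|_C)\leq0$. The subsheaf $\pi_*\G\subset\F$ has the
same rank as $\G$ and has degree $c_1(\G)e_0$, because $\pi$ is an isomorphism
over the complement of a finite set. Thus $c_1(\G)e_0<0$. The two inequalities
prove the claims about $\E$.
\end{proof}

The results of this section combine as follows.

\begin{teo}\label{surfaces}
Let $X$ be a del Pezzo blow-up of $\PP^2$ of degree $d$ and let $r\geq2$. The
bundles $\E_{\phi_{A,B}}(H)$, $(A,B)\in T$, form a family of dimension $r^2+1$
of simple initialized Ulrich bundles of rank $r$ with $c_1=rH$ and
$c_2=\frac{dr^2+(2-d)r}{2}$. They are $\mu$-semistable for $H$, and $\mu$-stable
for $H+(l-3)e_0$ whenever $l\geq4$. In particular, $X$ is of wild representation
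type.
\end{teo}

\begin{proof}
After Propositions \ref{ulrich}, \ref{family} and \ref{stable}, only the Chern
classes remain. By \eqref{ker}, the total Chern class of $\E_\phi$ is
$(1+e_0)^{2r}(1+2e_0)^{-r}=1+re_0^2$. Hence $c_1(\E_\phi(H))=rH$ and
$c_2(\E_\phi(H))=r+\binom r2d$.
\end{proof}

\end{document}
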